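# Small spanning trees in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $k$MST problem asks for a lightest tree on at least $k$ nodes of an edge-weighted graph. We give a deterministic algorithm with performance ratio $2+\epsilon$ that runs in $O(m\log^3 n)$ time for every fixed $\epsilon>0$, on graphs with $n$ nodes and $m$ edges. This running time is optimal up to logarithmic factors. Earlier algorithms with ratio near two or below enumerate sets of nodes, or search for an exact breakpoint of a Lagrangian relaxation. Ours combines two primal-dual solutions whose prices differ by a factor of up to $1+\epsilon$ and whose duals need not agree. The same ratio and running time hold for the rooted problem, the $k$-Steiner tree problem, and the problem of finding a shortest tour through $k$ nodes.

## 1 Introduction

### 1.1 Motivation: small trees in large graphs

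A carrier has promised to bring optical fiber to $k$ sites and is free to choose which ones. Cable must follow the roads, so the carrier wants a lightest tree in the road network that contains $k$ sites. When every node is a site, this is the $k$MST problem. The network may have many millions of junctions. An algorithm that tries every junction as a root, or every pair of junctions, will not finish. We ask how good a tree can be found in little more time than it takes to read the map.

### 1.2 Approximation algorithms

Throughout, $G$ is a connected simple graph with $n$ nodes, $m$ edges and nonnegative edge weights. Arithmetic operations, including rounding, take unit time.

Ravi, Sundaram, Marathe, Rosenkrantz and Ravi [13] proved the $k$MST problem NP-hard and obtained ratio $2\sqrt k$ in $O(n^2(m+n\log n))$ time. The ratio was reduced to $O(\log^2k)$ [2], to a constant [3], and to three [7]. Arora and Karakostas [1] obtained $2+\epsilon$ in $n^{O(1/\epsilon)}$ time. Garg [8] obtained two; see also Breen, Mirka, Wang and Williamson [4]. His algorithm finds an exact threshold for a price paid per node, resolves the ties at that price, and recurses on subgraphs. Recently Gholami, Hajiaghayi, Jabbarzade, Mahdavi and Yun [9] obtained $1.94281$ with an algorithm that enumerates node sets of large constant size.

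We know of no earlier algorithm that comes near ratio two in nearly linear time.

**Theorem 1.1** *Given $G$, a positive integer $k\le n$ and $0<\epsilon\le1$, a deterministic algorithm finds a tree on at least $k$ nodes whose weight is at most $2+\epsilon$ times the minimum. Its running time is*
$$O\big(\epsilon^{-1}m\log^3(n/\epsilon)+\epsilon^{-2}n\log^2(n/\epsilon)\big).$$

This improves both the ratio and the running time of [13]. Compared with [1, 8, 9], the improvement is in the running time alone; we do not reach the ratio of [9].

### 1.3 Tours, roots and terminals

We prove a stronger statement. Give each node $v$ a nonnegative integer *size* $q(v)$, and write $q(X)$ for the total size of a set $X$. For an integer $1\le k\le q(V(G))$, let $L$ be the least weight of a closed walk whose node set has size at least $k$. Put $\ell=\log(2nk/\epsilon)$.

**Theorem 1.2** *A tree of size at least $k$ and weight at most $(1+\epsilon)L$ can be found deterministically in $O(\epsilon^{-1}m\ell^3+\epsilon^{-2}n\ell^2)$ time.*

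Doubling a tree gives a closed walk, so Theorem 1.1 is the case $q\equiv1$. For the $k$-Steiner tree problem, give size one to the terminals and size zero to the other nodes. To force a root into the tree, give it size $n$ and ask for total size $n+k-1$. To get a tour, double the output.

**Corollary 1.3** *The rooted $k$MST problem, the $k$-Steiner tree problem, and the problem of finding a shortest closed walk through at least $k$ nodes all have $(2+\epsilon)$-approximation algorithms with the running time of Theorem 1.1.*

### 1.4 The technique

We use the cluster-growing procedure of Goemans and Williamson [10] with a common price $\lambda$ per unit of size, as in [3, 5, 7, 8]. Our fast implementation of one run is the edge-splitting method of Cole, Hariharan, Lewenstein and Porat [6], which Hegde, Indyk and Schmidt [12] applied to prize-collecting trees. The lower bound, the kernels, and the idea of picking nodes so that only one chain of clusters is unfinished are adapted from Garg [8, 4]. The rounding of weights follows [9].

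The difficulty is that the size of the tree jumps as $\lambda$ varies. In [4, 8, 9] a jump is bridged at a single price, where the small tree and the large tree have the same dual. Our new step, Lemma 4.1, bridges it between any two prices $\lambda<\lambda'$ at a loss of the factor $\lambda'/\lambda$. We insert the large tree edge by edge and delete whatever it makes unnecessary in the small tree. The deletions pay for the connections that are replaced, because clusters merge no later at the higher price. Related comparisons between two runs appear in [9] and in work on cost sharing [11].

Consequently $O(\ell/\epsilon)$ prices, fixed in advance, suffice. There is no recursion on subgraphs and no guessing of nodes.

Section 2 describes the growth of clusters. Section 3 builds a tree from one price, and Section 4 builds one from two prices. Section 5 proves Theorem 1.2, and Section 6 lists open questions.

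## 2 Growing clusters

In Sections 2–4, each edge has a positive integer cost $c(e)$, prices are positive integers, and $q(v)<k$ for every $v$. All costs, prices and times are bounded by a polynomial in $nk/\epsilon$.

### 2.1 The procedure and its running time

**Procedure Grow$(\lambda)$**

Give each node $v$ a radius $r_v=0$ and $\lambda q(v)$ units of money. Start at time $0$ with an empty forest $F$. A singleton component is *active* if it has money, and *dead* otherwise. Pass from time $t$ to time $t+1$ as follows.

1. For each active component $C$, add one to a variable $y_C$ (initially zero) and to every radius in $C$. Take one unit of money from some node of $C$.
2. While some edge $uv$ joins two components and satisfies $r_u+r_v\ge c(uv)$, add it to $F$. The merged component is active.
3. Declare dead every active component that has no money.

Thus at each integer time, a component is active exactly when it has money. We write $b_t(X)$ for the money held by a set $X$ at time $t$.

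A *cluster* is a set that is a component at some point, possibly in the middle of Step 2. The clusters form a laminar family of fewer than $2n$ sets, and each induces a subtree of $F$. A non-singleton cluster $Z$ has two *children* and a time of formation $t(Z)$. At least one child is not dead, since the merging edge has an endpoint whose radius has just grown.

The *core* of a cluster $C$ consists of its nodes that lie in no dead proper subcluster of $C$. Cores are nonempty. A node is *live* at time $t$ if its component was active at all times $0,\dots,t$. Only live nodes hold money, and the core of an active component is its set of live nodes.

A node set *fills* $C$ if it contains the core of $C$. Since $y_C$ is paid by the core of $C$, every node set $X$ satisfies
$$\sum_{C:\ X\text{ fills }C}y_C\le\lambda q(X).\tag{1}$$

An edge *leaves* $C$ if exactly one of its ends is in $C$. An edge $uv$ between different components has $r_u+r_v\le c(uv)-1$ at the start of a step. Hence
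$$\sum_{C:\ e\text{ leaves }C}y_C\le c(e)+1\quad\text{for every edge }e.\tag{2}$$
If $e$ enters $F$ at time $s$, then
$$c(e)\le\sum_{t<s}\big(\text{number of ends of $e$ in components active at time }t\big).\tag{3}$$

**Lemma 2.1** *The forest, the clusters, their times of formation and death, and their money at formation can be computed in $O(m\ell^2)$ time.*

**Proof:** For an edge $uv$ with slack $s=c(uv)-r_u-r_v>0$, set an alarm at each end. The alarm rings when the radius at that end has grown by another $\lceil s/2\rceil$. The slack stays positive until one alarm rings, and by then it is at most $s/2$. At that moment cancel both alarms. Discard the edge if it is inside a component; otherwise merge along it or set new alarms, according to its slack. Each edge is handled $O(\ell)$ times.

Each component keeps its alarms in a leftist heap with lazy additive offsets, keyed by the remaining growth. A global heap holds the next alarm or exhaustion time of each active component. Radii and money are stored with lazy offsets as well, and cancelled alarms are ignored when they surface. At each time we handle all alarms before any death. There are $O(m\ell)$ events, each taking $O(\ell)$ time. □

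### 2.2 Kernels

A nonempty subset $X$ of a cluster $S$ is *closed in $S$* if it induces a subtree of $F$ and fills every cluster $C\subseteq S$ that it meets. The set $S$ is closed. All closed sets contain the core of $S$, so their intersection is closed too. We call this intersection the *kernel* $K(S)$.

If $K(S)$ meets a subcluster $C$, then $K(S)\cap C$ is closed in $C$. Therefore
$$K(S)\cap C\ne\emptyset\ \Longrightarrow\ K(C)\subseteq K(S).\tag{4}$$

**Lemma 2.2** *For any given time, the kernels of all the components can be found in $O(n)$ time.*

**Proof:** Mark the components, and examine their subclusters in reverse order of formation. At a marked cluster $Z$, mark each child that is not dead. If both children are now marked, also mark all subclusters of $Z$ that contain an end of the edge joining them. This is done by climbing from each end until a marked cluster is met, so the total time is linear.

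By induction on the marking, every closed set meets every marked subcluster of its component. Conversely, the marked clusters are exactly those containing a marked singleton. Induction from the singletons upwards shows that the marked singletons in a marked cluster induce a subtree and include its core. So in each component they form the kernel. □

### 2.3 Comparing two prices

Primes refer to the run at price $\lambda'$.

**Lemma 2.3** *Let $\lambda\le\lambda'$. At every time, each component at price $\lambda$ is contained in a component at price $\lambda'$, and each node live at price $\lambda$ is live at price $\lambda'$.*

**Proof:** We show by induction on $t$ that the containment holds, that $r_v\le r'_v$ for every $v$, and that $b_t(C')\le b'_t(C')$ for every component $C'$ at price $\lambda'$. This is clear at time $0$.

If $C'$ contains a component that is active at price $\lambda$, then $b'_t(C')\ge b_t(C')>0$, so $C'$ is active. In Step 1 all primed radii in $C'$ grow, $b'(C')$ drops by one, and $b(C')$ drops by at least one. If $C'$ contains no such component, then no unprimed radius in it grows and $b(C')$ stays zero. So both inequalities survive Step 1.

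An edge added at price $\lambda$ in Step 2 has $r'_u+r'_v\ge c(uv)$. Its ends are therefore in one component at price $\lambda'$ after that step. Merging preserves the inequality for money, which completes the induction. We also saw that a node in an active component at price $\lambda$ is in an active component at price $\lambda'$. This gives the claim about live nodes. □

## 3 A tree from one price

Fix a run, a time $T$, a component $S$ active at time $T$, and a nonempty subset $A$ of its core. No subcluster of $S$ that meets $A$ is dead. Call a cluster $Z\subseteq S$ a *join* if both of its children meet $A$.

### 3.1 Adding one edge at a time

**Procedure Build$(S,A)$**

Start with the forest $H$ that has node set $A$ and no edges. For each non-singleton cluster $Z\subseteq S$ that meets $A$, in order of formation, perform the following *stage*.

1. Let $Z_1$ be a child of $Z$ that meets $A$, and let $Z_2$ be the other child. Let $X$ be the tree that $H$ has in $Z_1$.
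2. If $Z$ is a join, call Reach$(z)$, where $z$ is the node of $V(H)\cap Z_2$ nearest to $X$ in $F$.
3. If $Z$ is not a join and $Z_2$ is not dead, call Reach$(z)$ for some $z$ in the core of $Z_2$.

**Procedure Reach$(z)$**

While $z\notin X$, do the following.

1. Add to $X$ and to $H$ the first edge on the path in $F$ from $X$ to $z$. Call its far end $x$.
2. Give a *turn*, from smallest to largest, to each cluster $C\ni x$ that was disjoint from $H$ before this edge was added. A singleton does nothing in its turn. Otherwise let $\bar C$ be the child of $C$ not containing $x$. If $\bar C$ is not dead, call Reach$(\bar z)$ for some $\bar z$ in the core of $\bar C$.

Let $H_j$ be the forest after $j$ edges have been added. Every component of $H_j$ meets $A$.

### 3.2 The cost of a prefix

**Lemma 3.1** *Build runs in $O(n\log^2n)$ time and ends with a tree containing $K(S)$. Suppose that the $j$th edge is added in stage $Z$. Let $\mathcal J$ be the set of joins formed before $Z$. Let $\mathcal N$ be the set of subclusters of $S$ that are disjoint from $A$ and are filled by $V(H_{j-1})$. Then*
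$$c(H_j)\le2\sum_{C\in\mathcal N}y_C+2\sum_{J\in\mathcal J}t(J)+2t(Z).\tag{5}$$

**Proof:** We maintain the invariant that after stage $Z$, the part of $H$ in $Z$ is a tree whose node set is closed in $Z$. The same holds initially for the singletons of $A$.

Consider stage $Z$. Call a proper subcluster of $Z$ *old* if it meets $H$ before the stage, and *new* if it first meets $H$ during the stage. Root $F[Z]$ at a node of the initial tree $X$. The *latest node* is the far end of the edge added most recently.

*(a) From the moment a new cluster $C$ is met until the end of its turn, all added nodes lie in $C$. At the end of its turn, $C$ is filled.*

We use induction on $|C|$; singletons are immediate. The turns before that of $C$ stay in the child containing $x$ and fill it. The call made by $C$, if any, follows a path in $F[C]$. The clusters that this call meets for the first time are proper subclusters of $C$, and $\bar C$ is one of them. By induction their turns stay inside them and fill them. This proves (a), and the invariant follows. At the end the invariant gives $K(S)\subseteq V(H)$.

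*(b) If $x$ is added in Step 1 of a call of Reach, then all nodes added later in that call, including its nested calls, are descendants of $x$.*

This is clear for the nodes on the path to $z$. The turns that follow such a node stay in a cluster that contains the node but not its parent, and so they stay below it. This proves (b). In particular, the edges added so far in the stage form a tree $Y$, whose top node $u$ belongs to the initial $X$.

*(c) A new dead cluster $D$ that meets $Y$ is left by at least two edges of $Y$, provided that $D$ does not contain the latest node or that the stage is over.*

Suppose that $D$ is first met at $x$, in Step 1 of Reach$(z)$. Then $z\notin D$. Indeed, either $z$ was in $H$ before the stage, or $z$ is in the core of a cluster that is not dead and is not contained in $D$. So the first node outside $D$ that is added after $x$ is added during this call. By (b) it is a descendant of $x$. This gives an edge leaving $D$ other than the one by which $D$ was entered.

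*(d) An old cluster $C$ that meets $Y$ contains $u$, unless $Z$ is a join and $C$ contains the latest node.*

If $C\subseteq Z_1$, the path in $F[C]$ from the initial $X$ to $Y$ passes through $u$. If $C\subseteq Z_2$, then $Z$ is a join, and the path in $F[C]$ from $Y$ to the old tree in $Z_2$ passes through its target $z$. Every new cluster is contained in $C$ or disjoint from it. Hence $C$ is first reached in Step 1 of the outermost call. Since $F[C]$ is connected and contains $z$, all later nodes lie in $C$.

We now bound $c(Y)$. Fix $t<t(Z)$ and contract in $Y$ the components at time $t$. The result is a tree. Call its vertices containing $u$ or the latest node *exceptional*, and call the others *ordinary*. By (a) and (d), the ordinary vertices are new clusters that are already filled. By (c), the inactive ones among them have degree at least two.

The degrees in a tree on $N$ vertices sum to $2N-2$. So if $p_t$ ordinary vertices are active, the degrees of all the active vertices sum to at most $2p_t+2$. Summing over $t$ and using (3), we get
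$$c(Y)\le2\sum_C y_C+2t(Z),$$
where $C$ ranges over the new clusters that meet $Y$ and avoid the latest node. These clusters were filled before the latest edge was added.

At the end of a stage that is not a join, only the vertex containing $u$ needs to be exceptional. The same count then gives $c(Y)\le2\sum_Cy_C$, with $C$ ranging over all the new clusters of the stage.

A cluster is new in at most one stage, and new clusters are disjoint from $A$. Adding the bounds for the finished stages and the current stage gives (5).

As for the running time, each cluster has at most one turn and at most one stage, and fewer than $n$ edges are added. On the path in $F$ from the root to a target $z$, the nodes of $H$ other than $z$ form an initial segment. The next edge is found by binary search on this path, in $O(\log^2n)$ time with ancestor tables for $F$. □

**Corollary 3.2** *If $q(K(S))\ge k$, a tree of size at least $k$ and cost at most $2\lambda k$ can be found in $O(n\log^2n)$ time.*

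**Proof:** Take $A=\{a\}$ for any $a$ in the core of $S$. There are no joins, and every $H_j$ is a tree. Stop at the first $j$ with $q(V(H_j))\ge k$, say in stage $Z$. The proper subclusters of $Z$ that contain $a$ are filled by $V(H_{j-1})$. Their $y$-values sum to $t(Z)$, because $a$ is live. Hence (5) and (1) give $c(H_j)\le2\lambda q(V(H_{j-1}))\le2\lambda k$. □

## 4 A tree from two prices

Corollary 3.2 is too weak when $S$ has a great deal of money left. The next lemma subtracts that money from the bound.

**Lemma 4.1 (Exchange lemma.)** *Let $\lambda\le\lambda'$. Let $S$ be an active component at time $T$ and price $\lambda$, and let $S'\supseteq S$ be the component at time $T$ and price $\lambda'$. Suppose that*
$$q(K(S))<k\le q(K'(S')).$$
*Then in $O(n\log^2n)$ time we can find a tree of size at least $k$ and cost at most*
$$2\,\frac{\lambda'}{\lambda}\,\big(\lambda k-b_T(S)\big).$$

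We call the run at price $\lambda$ *low* and the run at price $\lambda'$ *high*. Let $A$ be the core of $S$ in the low run. By Lemma 2.3, $S'$ is active and its core contains $A$. Let $H_0,H_1,\dots$ be the forests produced by Build$(S',A)$ in the high run.

### 4.1 The procedure and its running time

We maintain a set $R\subseteq K(S)$ and a set $P$ of edges of the low forest $F$ with both ends in $R$. An edge that occurs in both $H$ and $P$ is treated as two parallel edges.

**Procedure Exchange**

1. Set $R=K(S)$, let $P$ be the edge set of $F[R]$, and set $H=H_0$.
2. For $j=1,2,\dots$ do the following.

   (a) Call a dead low cluster $D\subset S$ *loose* if $D\cap R$ is nonempty and disjoint from $V(H)$, and exactly one edge of $P$ leaves $D$. While there is a loose cluster $D$, delete $D\cap R$ from $R$ and delete the incident edges from $P$.

   (b) Replace $H$ by $H_j$. If this creates a cycle in $H\cup P$, delete from $P$ the edge of the cycle that entered $F$ last.

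   (c) If $q(V(H)\cup R)\ge k$, output $H\cup P$ and stop.

Since $H$ is a forest, a cycle in Step 2(b) contains an edge of $P$. So $H\cup P$ is a tree on $V(H)\cup R$ after every step. Its size is initially less than $k$, and the last $H_j$ contains $K'(S')$, so the procedure stops.

Two invariants hold throughout. Let $P_t$ denote the edges of $P$ that entered $F$ by time $t$.

**(I)** *Two nodes of $R$ in the same low component at time $t$ are connected in $H\cup P_t$.*

This holds initially. If Step 2(b) deletes an edge of $P_t$, then the rest of the cycle lies in $H\cup P_t$. Step 2(a) deletes a part of the tree attached by one edge, and no path between remaining nodes uses that part.

**(II)** *$R$ fills every low cluster $C\subseteq S$ that it meets.*

This holds initially. If $C$ still meets $R$ after $D\cap R$ is deleted, then $D$ is disjoint from $C$ or is a dead proper subcluster of $C$. In both cases the core of $C$ is untouched.

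There are $O(n)$ insertions and deletions in all. A dynamic tree [14] finds the edge for Step 2(b) in $O(\log n)$ time. To find loose clusters, give each low cluster $C\subseteq S$ the key
$$|\{e\in P: e\text{ leaves }C\}|+2\,|C\cap R\cap V(H)|+2\,[C\text{ is not dead}]+2\,[C\cap R=\emptyset].$$
All keys are at least one, and the loose clusters are those with key one. Deleting an edge of $P$, or adding a node of $R$ to $H$, adds a constant along at most two paths in the tree of clusters. By (II), deleting $D\cap R$ empties only subclusters of $D$, and each cluster is emptied once. A heavy-path decomposition with a segment tree performs each update, and reports the least key, in $O(\log^2n)$ time. The total time is $O(n\log^2n)$.

### 4.2 The performance guarantee

Let $a_t$ be the number of low components at time $t$ that meet $A$. For $t<T$ these components are active. A node that pays for one of them shares all its later components with a node of $A$, so it is itself in $A$. All the money in $S$ at time $T$ is held by $A$. Therefore
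$$\sum_{t<T}a_t=\lambda q(A)-b_T(S).\tag{6}$$

Suppose that the procedure stops in iteration $j$. The size grows in that iteration, so the last edge brings a new node and creates no cycle. Let $R$ and $P$ have their final values, which they already had after Step 2(a). Let $\mathcal J$ be the set of joins given by Lemma 3.1 for $H_j$.

**Lemma 4.2**
$$c(P)\le2\sum_{t<T}a_t-2T-2\sum_{J\in\mathcal J}t(J)+2\lambda\,q\big(R\setminus V(H_{j-1})\big).$$

**Proof:** Fix $t<T$. Call the components of $H_{j-1}\cup P_t$, on the node set $V(H_{j-1})\cup R$, *groups*. The edges of $P\setminus P_t$ form a tree on the groups. Let $h_t$ be the number of groups that contain a node of $H_{j-1}$. Each of these meets $A$. Call the other groups *free*.

A free group is connected by $P_t$, so it lies in one low component $C$ at time $t$. By (I) it equals $C\cap R$. If $C$ is inactive, the group has degree at least two, since otherwise $C$ would be loose. Let $f_t$ be the number of free groups for which $C$ is active. Counting degrees, at most $2(h_t+f_t-1)$ ends of edges of $P\setminus P_t$ lie in active low components. By (3),
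$$c(P)\le2\sum_{t<T}(h_t+f_t-1).$$

By (II), the clusters counted by $f_t$ are filled by $R\setminus V(H_{j-1})$. Thus (1) gives
$$\sum_{t<T}f_t\le\lambda\,q\big(R\setminus V(H_{j-1})\big).$$

It remains to bound $h_t$. The low components at time $t$ divide $A$ into $a_t$ classes. Since $A\subseteq R$, each class lies in one group by (I). Take the joins $J\in\mathcal J$ with $t(J)>t$ in order of formation. For each of them, link a node of $A$ in one child to a node of $A$ in the other. These two nodes are connected in $H_{j-1}$, because stage $J$ is over.

Each child of $J$ is a union of high components at time $t$, and hence, by Lemma 2.3, a union of low components at time $t$. No earlier link leaves either child. So every link unites two sets of classes that were still separate, and
$$h_t\le a_t-|\{J\in\mathcal J:t(J)>t\}|.$$
Since $t(J)\le T$, summing over $t<T$ gives $\sum_th_t\le\sum_ta_t-\sum_{J\in\mathcal J}t(J)$. □

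**Proof of Lemma 4.1:** By (5) and (1), applied to the high run,
$$c(H_j)\le2\lambda'\,q\big(V(H_{j-1})\setminus A\big)+2\sum_{J\in\mathcal J}t(J)+2T.$$
When we add the bound of Lemma 4.2, the terms in $T$ and in $\mathcal J$ cancel. The set $V(H_{j-1})\cup R$ has size less than $k$. Using (6), we obtain
$$
\begin{aligned}
c(H_j)+c(P)&\le2\big(\lambda q(A)-b_T(S)\big)+2\lambda'\big(k-q(A)\big)\\
&\le2\,\frac{\lambda'}{\lambda}\,\big(\lambda k-b_T(S)\big).
\end{aligned}
$$
The second inequality holds because $\lambda q(A)-b_T(S)\ge0$ and $\lambda'\ge\lambda$. □

## 5 The approximation algorithm

We now prove Theorem 1.2. We may assume that $1/\epsilon$ is an integer. It suffices to find a tree of weight at most $(1+\epsilon)^3L$, since $\epsilon$ can be divided by seven.

### 5.1 The algorithm and its running time

Let $w$ denote the input weights. If some node has size at least $k$, we output it. Otherwise, by sorting the edges, we find the least $\beta$ for which the edges of weight at most $\beta$ have a component of size at least $k$. If $\beta=0$, a spanning tree of that component is optimal. Otherwise $\beta\le L\le2n\beta$, and we delete the edges heavier than $2n\beta$. (Sections 2–4 do not need the graph to be connected.) Put
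$$\eta=\frac{\epsilon\beta}{4(m+k)},\qquad c(e)=\Big\lfloor\frac{w(e)}\eta\Big\rfloor+1,\qquad U=\frac{16n(m+k)}\epsilon .$$

The *prices* are $\lambda_0=1/\epsilon$ and $\lambda_{i+1}=\lfloor(1+\epsilon)\lambda_i\rfloor$, ending with the first price above $2U$.

The *horizons* start at $1$. The horizon after $T$ is $\max\{T+1,\lfloor(1+\epsilon)T\rfloor\}$, and the list ends with the first horizon that is at least $U$. All horizons are at most $2U$. For each integer $1\le\tau\le U$, the least horizon $T\ge\tau$ satisfies $T\le(1+\epsilon)\tau$.

**Algorithm Grow-Exchange**

1. For each price $\lambda_i$, run Grow$(\lambda_i)$ up to the last horizon.
2. For each $i$, each horizon $T$, and each component $S$ active at time $T$ in run $i$, do the following.

   (a) If $q(K(S))\ge k$, record a candidate of value $2\lambda_ik$.

   (b) Otherwise, if run $i+1$ exists and its component containing $S$ at time $T$ has a kernel of size at least $k$, record a candidate of value $2(1+\epsilon)(\lambda_ik-b_T(S))$.

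3. Choose a candidate of least value. Construct its tree by Corollary 3.2 in case (a), or by Lemma 4.1 in case (b).

There are $O(\ell/\epsilon)$ prices and $O(\ell/\epsilon)$ horizons. Step 1 takes $O(m\ell^3/\epsilon)$ time by Lemma 2.1. Step 2 takes $O(n\ell^2/\epsilon^2)$ time by Lemma 2.2. Step 3 is performed once and takes $O(n\log^2n)$ time. The tree it constructs has size at least $k$, and its cost is at most the value of the candidate.

### 5.2 The performance guarantee

Fix an optimal closed walk $W$, and let $O$ be its node set. We may assume that $W$ uses no edge more than twice. Let $\Lambda$ be the sum of $c(e)+1$ along $W$. Then
$$\frac{4k}\epsilon\le\frac L\eta\le\Lambda\le\frac L\eta+4m\le(1+\epsilon)\frac L\eta\le U.\tag{7}$$
Put $B=(1+\epsilon)\Lambda/2$, so that $B\le U$.

**A lower bound on the optimal walk**

Let $\tau_i$ be the first time in run $i$ at which $O$ lies in one component or has no live node. Neither happens at time $0$.

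**Lemma 5.1** *We have $\tau_i\le\Lambda/2$. Let $T_i$ be the least horizon with $T_i\ge\tau_i$. If $\lambda_ik>B$, then at time $T_i$ in run $i$ the set $O$ has a live node and lies in one component $S_i$, and*
$$\lambda_ik-b_{T_i}(S_i)\le B.$$

**Proof:** Before time $\tau_i$, a component that meets $O$ does not contain $O$, so $W$ crosses its boundary at least twice. By (2), there are at most $\Lambda/2$ pairs $(t,C)$ such that $t<\tau_i$ and $C$ is an active component at time $t$ meeting $O$. There is at least one such pair for each $t<\tau_i$. Hence $\tau_i\le\Lambda/2$, and the nodes of $O$ pay at most $\Lambda/2$ up to time $\tau_i$.

Afterwards they pay at most one unit per step in total. Since $T_i-\tau_i\le\epsilon\Lambda/2$, they pay at most $B$ up to time $T_i$. Thus $b_{T_i}(O)\ge\lambda_ik-B$. If this is positive, then $O$ has a live node at time $T_i$, and so also at time $\tau_i$. By the definition of $\tau_i$, the set $O$ then lies in one component. □

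**The final analysis**

Call $i$ *rich* if $\lambda_ik>B$. By (7), index $0$ is not rich. The last index is rich. In its run every node of positive size starts with more than $2U$ units of money, so it is live at every horizon. For that index the kernel of $S_i$ has size at least $q(O)\ge k$.

Let $i\ge1$ be the least rich index for which the kernel of $S_i$, in run $i$, has size at least $k$. We show that some candidate has value at most $2(1+\epsilon)B$.

Suppose first that $i-1$ is not rich. Then Step 2(a) records $S_i$ with value
$$2\lambda_ik\le2(1+\epsilon)\lambda_{i-1}k\le2(1+\epsilon)B.$$

Suppose now that $i-1$ is rich, and put $T=T_{i-1}$. By the choice of $i$, the kernel of $S_{i-1}$ has size less than $k$. Let $S'$ be the component of run $i$ at time $T$ that contains $S_{i-1}$; it exists by Lemma 2.3. Since $O\subseteq S'$, we have $\tau_i\le T$. Hence $T_i\le T$ and $S_i\subseteq S'$.

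Some node of $O$ is live at time $T$ in run $i-1$, and therefore also in run $i$. This node belongs both to $S_i$ and to the kernel of $S'$. By (4), the kernel of $S'$ contains the kernel of $S_i$, so its size is at least $k$. Step 2(b) therefore records $S_{i-1}$. By Lemma 5.1, the value of this candidate is at most $2(1+\epsilon)B$.

In both cases the output has cost at most $2(1+\epsilon)B=(1+\epsilon)^2\Lambda$. Since $w(e)\le\eta c(e)$, (7) shows that its weight is at most $(1+\epsilon)^3L$. This proves Theorem 1.2, and with it Theorem 1.1 and Corollary 1.3. □

## 6 Closing remarks

The coefficient of $L$ in Theorem 1.2 cannot be replaced by a constant below one. On a cycle with unit weights and $k=n$, the closed walk weighs $n$ and the best tree weighs $n-1$. A ratio below two therefore needs a different lower bound.

The main question we leave open is whether a ratio below two, such as that of [9], can be achieved in nearly linear time. We have not been able to remove the enumeration of node sets from that approach. A smaller question is whether the dependence on $1/\epsilon$ can be made polylogarithmic. For polynomially bounded integer weights, that would give ratio exactly two in nearly linear time. At present, the choice $\epsilon=1/\log n$ gives $2+o(1)$.
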